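\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\F}{\mathcal F}
\newcommand{\tM}{\widetilde M}

\begin{document}
\title{Symmetric minors and arbitrary lifts of finite Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a finite Markov chain is lifted, the generating function of its covering forests is multiplied by a polynomial $\Psi$. For the lift to covering trees, $\Psi$ is known to be a product of symmetric minors of the transition matrix. We prove that for every lift it is a nonnegative combination of products of nested symmetric minors, and we determine what the coefficients count. In particular we obtain a combinatorial interpretation of the arborescence ratio of any covering graph. We also construct a map, computable in polynomial time, from the covering forests of a lift to those of the original chain, whose fibres are all counted by $\Psi$.
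\end{abstract}
\maketitle

\section{Introduction}
By Kirchhoff's theorem, the symmetric minors of the transition matrix of a finite Markov chain are generating functions of forests. If a second chain projects onto the first, the generating function of its covering forests is a multiple of that of the first chain. The quotient $\Psi$ was studied by Biane \cite{B} for the lift of a chain to its covering trees. He proved for rings, and conjectured in general, that $\Psi$ is then a product of symmetric minors, and he asked for a combinatorial explanation. The conjecture was proved by Biane and Chapuy \cite{BC}; see also \cite{A,CA}.

For other lifts there is usually no such factorisation. For coverings of graphs the quotient was considered by Galashin and Pylyavskyy \cite{GaP} and by Chepuri et al.\ \cite{C+}, and its coefficients were conjectured to be nonnegative. The undirected case is in \cite{CK}. Recently Ju, Ni, Wang and Xiao \cite{J+} proved the conjecture, for all lifts, by an induction on the coefficients. Two questions remained. The first, posed in \cite{J+}, is to say what these coefficients count, as had been done for double coverings. The second, raised in \cite{C+}, is to explain the divisibility by a correspondence between the trees of the lift and those of the base. For line graphs such a correspondence is given in \cite{BK}.

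In this paper we answer both questions for all lifts. Our main result is that symmetric minors govern $\Psi$ in complete generality. Writing $\Delta_W$ for the symmetric minor indexed by a set of states $W$, one always has
$$\Psi=\sum_{W_1\supseteq W_2\supseteq\cdots}c(W_1,W_2,\ldots)\,\Delta_{W_1}\Delta_{W_2}\cdots,$$
where the coefficients are unique, and are generating functions of explicit families of closed paths. Thus $\Psi$ counts these families together with tuples of forests of the original chain. Our second result is an algorithm which extracts a covering forest of the base from a covering forest of the lift. It turns a random forest into a random forest which is independent of the multiset of edges left over.

The nested products above are cluster monomials in the linear Laurent phenomenon algebras of Lam and Pylyavskyy \cite{LaP,DTW}, so the formula supplies a link with cluster theory of the kind suggested in \cite{C+}. For these algebras Glew \cite{G} proved Laurent positivity, and Glew and Pylyavskyy \cite{GP} proved that products of cluster variables are nonnegative combinations of cluster monomials. Their theorem for products of minors corresponds to one family of lifts in our formula, and the theorem of \cite{J+} follows by expanding the minors. Our proofs use two known ideas. The contraction of edges above loops and the elimination of a vertex of the base are the two reductions of \cite{J+}. Reading a coefficient in a basis of cluster monomials from a suitable Laurent expansion is a method from cluster algebras \cite{SZ,CI}.

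Sections 2 and 3 contain the definitions concerning forests and lifts. In section 4 we introduce $\Psi$, compute some examples and state the two theorems with their consequences. The proofs are in sections 5 and 6.

\section{Finite Markov chains and covering forests}

\subsection{Transition matrix}
Let $G=(X,E)$ be a finite oriented graph, in which loops and multiple edges are allowed. An edge $e$ goes from $e^-$ to $e^+$ and carries a rate $q_e$. A vertex $i$ carries a killing rate $z_i$. Unless otherwise stated, the $q_e$ and $z_i$ are independent variables.

Let $\delta_i$ be the coordinate row vectors. The transition matrix $Q$ has rows $\sum_{e^-=i}q_e(\delta_{e^+}-\delta_i)$. We put $M=\operatorname{diag}(z_i)-Q$, so that row $i$ of $M$ is
\begin{equation}\label{row}
m_i\delta_i-\sum_{e^-=i}q_e\delta_{e^+},\qquad\text{where}\quad m_i=z_i+\sum_{e^-=i}q_e.
\end{equation}
One has $\Z[q,z]=\Z[q,m]$, and it is often convenient to use the $m_i$ as variables.

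\subsection{Kirchhoff's formula}
Let $W\subseteq X$. A {\sl forest on $W$} is obtained by declaring some vertices of $W$ to be roots, and choosing an outgoing edge at each of the other vertices of $W$, in such a way that the chosen edges contain no cycle. These edges may end outside $W$, and a loop counts as a cycle. For a forest $f$, let $\pi(f)$ be the product of the rates of its edges, and let $w(f)$ be the product of $\pi(f)$ and of the $z_i$ over its roots.

Let $\Delta_W$ be the determinant of the submatrix of $M$ with rows and columns in $W$, with $\Delta_\emptyset=1$. Kirchhoff's formula (see \cite{LP}, Chapter 4) reads
\begin{equation}\label{kirch}
\Delta_W=\sum_{f\text{ forest on }W}w(f).
\end{equation}
A {\sl covering forest} is a forest on $X$, and a {\sl covering tree} is a covering forest with one root. We denote by $\mu(i)$ the sum of $\pi(t)$ over the covering trees rooted at $i$.

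\subsection{Nested products}
For $\ba=(a_i)\in\N^X$, where $\N=\{0,1,\ldots\}$, put
$$W_h(\ba)=\{i\in X:a_i\geq h\},\qquad \Delta_\ba=\prod_{h\geq1}\Delta_{W_h(\ba)}.$$
The polynomial $\Delta_\ba$ is equal to $\prod_im_i^{a_i}$ plus terms of lower degree in the $m_i$. Hence the $\Delta_\ba$ form a basis of $\Z[q,m]$ over $\Z[q]$ (compare \cite{DTW}). We call a polynomial {\sl $\Delta$-positive} if its coordinates in this basis belong to $\N[q]$. By (\ref{kirch}), such a polynomial belongs to $\N[q,z]$. The converse is false, as one sees from $z_1=\Delta_{\{1\}}-q_e$ when the only edge is $e:1\to2$.

\section{Lifting the Markov chain}

\subsection{The lift}
A {\sl lift} of $G$ consists of disjoint nonempty finite sets $Y_i$, $i\in X$, called the fibres, and for each edge $e$ of an arbitrary map $Y_{e^-}\to Y_{e^+}$, written $y\mapsto ye$. We put $k_i=|Y_i|$ and $Y=\bigcup_iY_i$, and we let $p:Y\to X$ be the projection.

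The set $Y$ is the vertex set of a graph which has an edge from $y$ to $ye$, with rate $q_e$, whenever $e^-=p(y)$. The killing rate at $y$ is $z_{p(y)}$. Let $\tM$ and $\tilde\mu$ be the analogues of $M$ and $\mu$ for this graph. Row $y$ of $\tM$ is
\begin{equation}\label{liftrow}
m_{p(y)}\delta_y-\sum_{e^-=p(y)}q_e\delta_{ye}.
\end{equation}

If all fibres have $k$ elements and all the maps are bijections, the lift is a {\sl $k$-fold covering}. For the lift of \cite{AT,B}, the graph $G$ is strongly connected and has no loops, and $Y_i$ is the set of covering trees rooted at $i$. The tree $ye$ is obtained from $y$ by adding $e$ and removing the edge which leaves $e^+$.

\subsection{Projection of a Markov chain}\label{proj}
Let $(q_{ij})$ and $(r_{yy'})$ be the real transition matrices of two Markov chains on $X$ and $Y$. Suppose that the second projects onto the first by a surjection $p$, in the sense that
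\begin{equation}\label{lump}
\sum_{y'\in p^{-1}(j)}r_{yy'}=q_{p(y)j}\qquad(y\in Y,\ j\in X).
\end{equation}
Such a pair always comes from a lift, by giving nonnegative values to the $q_e$. Indeed, for $i\neq j$ the block $(i,j)$ of $(r_{yy'})$ is $q_{ij}$ times a stochastic matrix. It is therefore a nonnegative combination of matrices of maps $Y_i\to Y_j$, and we take one edge from $i$ to $j$ for each of these maps. A transition $y\to y'$ inside a fibre is represented by a loop which sends $y$ to $y'$ and fixes the other points.

\section{A polynomial associated to the lift}

\subsection{The polynomial}
The functions on $Y$ which are constant on the fibres form an invariant submodule for $\tM$, with a free quotient, and $\tM$ acts on it as $M$. It follows that
\begin{equation}\label{psi}
\det\tM=\Psi\det M
\end{equation}
for some $\Psi\in\Z[q,z]$. Let $\Psi_0$ be its value at $z=0$. Comparing the terms of degree one in $z$ gives
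\begin{equation}\label{psi0}
\sum_{y\in Y_i}\tilde\mu(y)=\Psi_0\,\mu(i).
\end{equation}
For the lift to covering trees, $\Psi_0$ is the polynomial of \cite{B}. For a $k$-fold covering, $\Psi_0/k$ is the arborescence ratio of \cite{C+}.

\subsection{Some examples}\label{examples}
For the connected double covering of a single loop $e$ one finds $\Psi=\Delta_X+2q_e$. This is not a product of minors, but it is $\Delta$-positive.

Next let $G$ be the complete graph on $\{1,2,3\}$, lifted to its nine covering trees. Then $\Psi=\Delta_{12}\Delta_{13}\Delta_{23}$ by \cite{B,BC}. Put
$$\alpha_1=q_{23}q_{32},\quad\alpha_2=q_{13}q_{31},\quad\alpha_3=q_{12}q_{21},\quad\beta=q_{12}q_{23}q_{31}+q_{13}q_{32}q_{21}.$$
A short computation gives
\begin{equation}\label{K3}
\Psi=(\Delta_X+\beta)\Big(\Delta_X+\beta+\sum_i\alpha_i\Delta_{i}\Big)+\sum_{i<j}\alpha_i\alpha_j\Delta_{ij}+2\alpha_1\alpha_2\alpha_3 .
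\end{equation}
This is again $\Delta$-positive, and the coefficients are made of weights of closed paths. We now describe the paths which occur for a general lift.

\subsection{Excursion forests}\label{excursions}
Choose a total order on $X$. The {\sl inner vertices} of a path $e_1\cdots e_l$, $l\geq1$, are the terms of the sequence $e_1^+,\ldots,e_{l-1}^+$. The path is {\sl reduced} if any two occurrences of the same vertex in this sequence are separated by a larger vertex. The largest inner vertex of a reduced path occurs only once and cuts it into two reduced paths, so that there are finitely many reduced paths. An {\sl excursion at $i$} is a reduced path from $i$ to $i$ whose inner vertices are smaller than $i$.

Suppose that some points of $Y$ are declared to be roots, and that every other point $y$ is given an excursion at $p(y)$. We define maps $\varphi$ and $\rho$ on one fibre after another, in increasing order. If $y\in Y_i$ carries the excursion $e_1\cdots e_l$, put
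\begin{equation}\label{run}
y_0=y,\qquad y_h=\rho(y_{h-1}e_h)\quad(0<h<l),\qquad\varphi(y)=y_{l-1}e_l\in Y_i.
\end{equation}
This uses $\rho$ only on smaller fibres. We require that the arrows $y\to\varphi(y)$ form no cycle in $Y_i$, and we let $\rho(y)$ be the root which is reached by following them from $y$. If the requirement holds in every fibre, we call the configuration an {\sl excursion forest}. In words, each excursion is lifted, with a jump to a root at each inner vertex, and the resulting arrows must form a forest in every fibre.

For an excursion forest $\omega$, let $\pi(\omega)$ be the product of the rates of all the steps of all its excursions. Let $N_i$ be the number of these steps which start from $i$, and define $\ba(\omega)$ by
$$a_i(\omega)=k_i-1-N_i .$$
Fix once and for all a reference order on $X$. For $\ba\in\Z^X$, the {\sl order of $\ba$} lists the vertices by decreasing values of $a_i$, ties being broken by the reference order. We say that $\omega$ is {\sl sorted} if the order used to define it is the order of $\ba(\omega)$. We denote by $\Omega$ the set of sorted excursion forests, for all orders together.

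The last vertex $i$ is never an inner vertex, so $a_i(\omega)+1$ is the number of roots in $Y_i$, which is at least one. Consequently $\ba(\omega)\in\N^X$ for $\omega\in\Omega$.

\subsection{The expansion}
The following is the main result of the paper.

\begin{theorem}\label{main}
For every lift of every finite oriented graph, $\Psi$ is $\Delta$-positive, and
$$\Psi=\sum_{\omega\in\Omega}\pi(\omega)\,\Delta_{\ba(\omega)}.$$
\end{theorem}

By (\ref{kirch}), $\Psi$ is therefore the generating function of the sequences $(\omega,f_1,f_2,\ldots)$ where $\omega\in\Omega$ and $f_h$ is a forest on $W_h(\ba(\omega))$. Such a sequence contains at most $|Y|-|X|$ edges and can be recognised in polynomial time. For coverings one can also account for the division by $k$.

\begin{corollary}\label{cover}
Consider a $k$-fold covering, and mark one point in each fibre. If $\mu(i)\neq0$ and $y\in Y_i$, then
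$$\frac{\tilde\mu(y)}{\mu(i)}=\sum\pi(\omega)\pi(f_1)\cdots\pi(f_{k-1}).$$
Here $\omega$ runs over the sorted excursion forests whose only root in the last fibre is the marked point, and $f_h$ runs over the forests on $W_h(\ba(\omega))$ in which every vertex has an outgoing edge.
\end{corollary}

When $k=2$, a sorted excursion forest is a family of disjoint cycles of $G$, each of which exchanges the two sheets and has one of two possible starting points. One recovers the known interpretation for double coverings, see \cite{C+}.

As another check, the product of the six rates has coefficient $4$ in the term of (\ref{K3}) which contains no minor. Take the reference order $1<2<3$. The trees rooted at $3$ are the star $t_0$ and the paths $t_1=(2\to1\to3)$ and $t_2=(1\to2\to3)$. The four corresponding elements of $\Omega$ are listed below.
$$\begin{array}{l|l}
\text{excursions}&\text{arrows in }Y_3\\ \hline
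3213\text{ at }t_0,\ \ 3123\text{ at }t_1&t_0\to t_1\to t_2\\
3123\text{ at }t_0,\ \ 3213\text{ at }t_2&t_0\to t_2\to t_1\\
31213\text{ at }t_2,\ \ 323\text{ at }t_1&t_2\to t_1\to t_0\\
212\text{ at }(1\to3\to2),\ \ 323\text{ at }t_1,\ \ 313\text{ at }t_2&t_1\to t_2\to t_0
\end{array}$$

\subsection{Some consequences}
By section \ref{proj}, the theorem applies to any two Markov chains satisfying (\ref{lump}). It expresses $\Psi$ as a combination of nested products of minors of $\operatorname{diag}(z_i)-Q$, with nonnegative real coefficients which do not depend on $z$.

The excursion forest in which all points are roots gives a lower bound.

\begin{corollary}\label{lower}
For every lift, $\det\tM-\prod_{h\geq1}\Delta_{\{i\,:\,k_i\geq h\}}$ is $\Delta$-positive.
\end{corollary}

For example, the edges of any $k$ covering forests of $G$ can be rearranged into a covering forest of any $k$-fold covering of $G$.

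The theorem also extends beyond lifts. Given a homomorphism of finite oriented graphs $H\to G$, pull back the variables $q_e$ and $m_i$ to $H$, and define $M_H$ by (\ref{row}). Call the homomorphism {\sl resolving} if it is injective on the edges leaving each vertex, or if it is injective on the edges entering each vertex.

\begin{corollary}\label{tower}
If $H\to G$ is a composition of resolving homomorphisms, then $\det M_H$ is $\Delta$-positive. In particular every symmetric minor of $\tM$ is $\Delta$-positive.
\end{corollary}

\begin{proof}
Suppose first that $H\to G$ is injective on outgoing edges. Add a new point $*_i$ to each fibre, and put $ye=*_{e^+}$ whenever $H$ has no edge above $e$ starting from $y$. This is a lift, in which the new points form a copy of $G$ that cannot be left. Hence $\Psi=\det M_H$, and Theorem \ref{main} applies. Reversing all edges, with the $m_i$ fixed, transposes $M$ and $M_H$, and gives the other resolving case.

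If $H$ is a disjoint union of induced subgraphs of $G$, then $\det M_H$ is an arbitrary product of minors $\Delta_W$. Products of $\Delta$-positive polynomials are therefore $\Delta$-positive, as in \cite{GP}.

Finally let $H\to K\to G$, with the first map resolving. By the above, applied over $K$, the polynomial $\det M_H$ is a combination, with coefficients in $\N[q]$, of products of determinants $\det M_{K'}$ where $K'$ is an induced subgraph of $K$. We conclude by induction on the number of maps composed.
\end{proof}

This proof shows that each $\Delta_\ba$ is itself the polynomial $\Psi$ of a lift with $k_i=a_i+1$. Thus Corollary \ref{lower} is sharp for all sizes of the fibres. Moreover the combinations, with coefficients in $\N[q]$, of the polynomials $\Psi$ of all lifts of $G$ are exactly the $\Delta$-positive polynomials.

\subsection{Projecting a forest}
Our second theorem partitions the covering forests of the lift according to (\ref{psi}).

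\begin{theorem}\label{shadow}
For every lift there is a map $\sigma$ from the covering forests of $Y$ to those of $X$ such that, for every covering forest $f$ of $X$,
\begin{equation}\label{fibre}
\sum_{\tau\,:\,\sigma(\tau)=f}w(\tau)=w(f)\,\Psi .
\end{equation}
Given the lift and $\tau$, one can compute $\sigma(\tau)$ in polynomial time.
\end{theorem}

In particular $w(\sigma(\tau))$ divides $w(\tau)$. Hence $\sigma$ sends covering trees rooted in $Y_i$ to covering trees rooted at $i$, and the trees above $t$ have generating function $\pi(t)\Psi_0$. Now give positive values to the rates, and draw $\tau$ with probability proportional to $w(\tau)$. Then (\ref{fibre}) says that $\sigma(\tau)$ also has probability proportional to its weight, and is independent of the monomial $w(\tau)/w(\sigma(\tau))$.

\section{Proof of Theorem \ref{main}}
We fix an order on $X$ and name the vertices $1<2<\cdots<n$. The {\sl pivots} for this order are
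\begin{equation}\label{pivots}
d_j=\Delta_{\{1,\ldots,j\}}/\Delta_{\{1,\ldots,j-1\}}.
\end{equation}
We write $d^\ba=\prod_jd_j^{a_j}$. For a path $\gamma$, let $d(\gamma)$ be the product of the pivots of its inner vertices, with multiplicity. We will expand both $\Psi$ and the $\Delta_\bb$ as Laurent polynomials in the pivots.

\subsection{Elimination of a fibre}
In this subsection the $q_e$ and $m_i$ are elements of a field. Let $L$ be the set of loops at $1$, and assume that $d=M_{11}=m_1-\sum_{e\in L}q_e$ is not zero.

Define a graph $G'$ on $X\setminus\{1\}$ as follows. It keeps the edges of $G$ which do not meet $1$. For each pair $e,e'\notin L$ with $e^+=e'^-=1$, it has a new edge $ee'$ from $e^-$ to $e'^+$, with rate $q_eq_{e'}/d$. The $m_i$ are unchanged. The matrix (\ref{row}) of $G'$ is the Schur complement of $M_{11}$ in $M$.

A {\sl loop forest} $\phi$ declares some points of $Y_1$ to be roots, and gives each other point $y\in Y_1$ a loop $e\in L$, so that the arrows $y\to ye$ form no cycle. Let $r(\phi)$ be its number of roots, $\pi(\phi)$ the product of its rates, and $\rho(y)$ the root reached from $y$. We obtain a lift of $G'$ by keeping the old maps and setting $y(ee')=\rho(ye)e'$. Let $\tM_\phi$ be its matrix.

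\begin{lemma}\label{elim}
One has $\det\tM=\sum_\phi\pi(\phi)\,d^{\,r(\phi)}\det\tM_\phi$, the sum being over loop forests.
\end{lemma}

\begin{proof}
For $y\in Y_1$, write the row (\ref{liftrow}) as
$$\Big(d\,\delta_y-\sum_{e^-=1,\ e\notin L}q_e\delta_{ye}\Big)+\sum_{e\in L}q_e(\delta_y-\delta_{ye}),$$
and expand the determinant by linearity in these rows. For each $y$ we choose either the first term, in which case $y$ is a root, or a loop $e$. If the arrows $y\to ye$ contain a cycle, the rows $\delta_y-\delta_{ye}$ along it add up to zero. Thus only loop forests contribute.

Fix a loop forest and take out the factor $\pi(\phi)$. A unitriangular operation on rows replaces each row $\delta_y-\delta_{ye}$ by $\delta_y-\delta_{\rho(y)}$. Next add column $y$ to column $\rho(y)$, for each $y\in Y_1$ which is not a root. The row of such a point becomes $\delta_y$, so its row and column can be deleted. In the remaining matrix, every edge which entered $y$ now enters $\rho(y)$. The block indexed by the roots is $d$ times the identity, and its Schur complement is $\tM_\phi$.
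\end{proof}

\subsection{Expansion in the pivots}
We apply Lemma \ref{elim} to the vertices $1,2,\ldots,n$ in turn. Let $G_j$ be the graph on $\{j,\ldots,n\}$ obtained after $j-1$ steps. Its matrix is an iterated Schur complement of $M$, whose entry $(j,j)$ is the pivot $d_j$.

The edges of $G_j$ are the reduced paths $\gamma$ of $G$ whose two ends are at least $j$ and whose inner vertices are smaller than $j$. The rate of $\gamma$ is $\pi(\gamma)/d(\gamma)$. This follows by induction on $j$. Indeed, a reduced path with inner vertices at most $j$ has $j$ as an inner vertex at most once. Conversely, if two reduced paths with inner vertices smaller than $j$ are joined at $j$, the result is reduced.

In particular the loops of $G_j$ at $j$ are the excursions at $j$, so that
\begin{equation}\label{mj}
m_j=d_j+\sum_{\gamma\text{ excursion at }j}\frac{\pi(\gamma)}{d(\gamma)}.
\end{equation}
Hence the pivots generate the field $\mathbb Q(q,m)$ over $\mathbb Q(q)$, and are algebraically independent. Every element of $\Z[q,m]$ has a unique expansion as a Laurent polynomial in the pivots, with coefficients in $\Z[q]$.

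\begin{lemma}\label{laurent}
One has $\Psi=\sum_\omega\pi(\omega)\,d^{\ba(\omega)}$, the sum being over all excursion forests for the given order, sorted or not.
\end{lemma}

\begin{proof}
Once loop forests have been chosen in $Y_1,\ldots,Y_{j-1}$, an edge of $G_j$ acts on the fibres by following its steps and applying $\rho$ at each inner vertex. This is the rule (\ref{run}). A sequence of $n$ successive loop forests is therefore the same thing as an excursion forest $\omega$.

In the corresponding term of $\det\tM$, the pivot $d_j$ appears in the numerator once for each root in $Y_j$. It appears in the denominator once for each occurrence of $j$ as an inner vertex. The number of roots is $k_j$ minus the number of excursions at $j$, so the exponent of $d_j$ is $k_j-N_j$. It remains to divide by $\det M=d_1\cdots d_n$.
\end{proof}

\subsection{The symmetric minors}
The next two lemmas adapt the argument of \cite{SZ,CI} to our basis.

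\begin{lemma}\label{minors}
Let $W\subseteq X$ be nonempty, and let $d^{\mathbf c}$ occur in the expansion of $\Delta_W$.
\begin{enumerate}[(i)]
\item If $u\notin W$, then $c_u\leq0$.
\item If $u\geq\max W$, then $c_u\geq0$.
\item If $c_u=0$ for all $u\notin W$, then $d^{\mathbf c}=\prod_{i\in W}d_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minor $\Delta_W$ is a polynomial in the $m_j$, $j\in W$, with coefficients in $\Z[q]$. In (\ref{mj}) only $d_j$ has a positive exponent, and only the $d_u$ with $u<j$ have negative exponents. This gives (i) and (ii).

By (i) we may put $d_u^{-1}=0$ for all $u\notin W$. For $j\in W$, formula (\ref{mj}) then becomes the same formula for the graph induced on $W$. For that graph $\Delta_W$ is the full determinant, which is the product of the pivots. This gives (iii).
\end{proof}

\begin{lemma}\label{extract}
Let $\ba,\bb\in\N^X$ with $a_1\geq\cdots\geq a_n$. The coefficient of $d^\ba$ in $\Delta_\bb$ is $1$ if $\bb=\ba$, and $0$ otherwise.
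\end{lemma}

\begin{proof}
If $b_1\geq\cdots\geq b_n$, then all the sets $W_h(\bb)$ are initial intervals, and $\Delta_\bb=d^\bb$ by (\ref{pivots}).

Otherwise let $W=W_{h+1}(\bb)$ be the first of these sets which is not an initial interval. Put $l=\max W$ and $U=\{u<l:u\notin W\}$, so that $U\neq\emptyset$. Choose a monomial in each factor of $\Delta_\bb$, and let $d^{\mathbf c}$ be their product. The first $h$ factors are indexed by initial intervals containing $l$, so together they contribute exactly $h$ to each of $c_1,\ldots,c_l$. The other factors are indexed by subsets of $W$. By Lemma \ref{minors}, each of them contributes a nonnegative amount to $c_l$, and a nonpositive amount to $c_u$ for $u\in U$.

Now consider the monomial chosen in the factor $\Delta_{W_{h+1}(\bb)}$. If it is $\prod_{i\in W}d_i$, it contributes $1$ to $c_l$. If not, by (iii) and (i) it has a negative exponent at some $u\notin W$, and $u\in U$ by (ii). In both cases $c_u<c_l$ for some $u<l$, and therefore $\mathbf c\neq\ba$.
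\end{proof}

\subsection{End of the proof}
Write $\Psi=\sum_\bb c_\bb\Delta_\bb$ with $c_\bb\in\Z[q]$. This expansion does not involve any order. Given $\ba\in\N^X$, expand both sides in the pivots for the order of $\ba$. By Lemma \ref{extract}, the coefficient of $d^\ba$ is $c_\ba$. By Lemma \ref{laurent}, it is the sum of $\pi(\omega)$ over the excursion forests for this order such that $\ba(\omega)=\ba$. These are exactly the elements of $\Omega$ with $\ba(\omega)=\ba$, and Theorem \ref{main} follows.\qed

\subsection{Proof of Corollary \ref{cover}}
We start with a remark about coverings. Give the variables values in a field, such that $\det M=0$ and $\Delta_{X\setminus\{i\}}\neq0$. Then the diagonal cofactors of $\tM$ at the points of $Y_i$ are all equal. Indeed $M$ has a left null vector $g$ and a right null vector $h$ with $g_i=h_i=1$. Since the maps $y\mapsto ye$ are bijections, $g\circ p$ and $h\circ p$ are left and right null vectors of $\tM$. The adjugate of $\tM$ is thus a multiple, possibly zero, of the matrix $(h_{p(y)}g_{p(y')})$.

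Applied at $z=0$, together with (\ref{psi0}), the remark gives $\tilde\mu(y)/\mu(i)=\Psi_0/k$. Since $\Delta_X$ vanishes at $z=0$, the only terms of Theorem \ref{main} which contribute to $\Psi_0$ are those where $\omega$ has a single root in the last fibre. Whether $\omega$ is sorted, and the value of $\ba(\omega)$, depend only on the order and on $\pi(\omega)$. It is therefore enough to show that, for a given order and a given monomial $\pi(\omega)$, each point of the last fibre is the single root equally often.

Let $y\in Y_n$. The elimination of the fibres $Y_1,\ldots,Y_{n-1}$ works without change if row and column $y$ are first deleted. What remains of each term is a cofactor of the matrix of a lift of $G_n$. The graph $G_n$ has one vertex, with killing rate $d_n$. Put $d_n=0$, as (\ref{mj}) allows, and apply Kirchhoff's formula to this last matrix. We find that the cofactor of $\tM$ at $(y,y)$ is
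$$\sum_\omega\pi(\omega)\prod_{j<n}d_j^{\,a_j(\omega)+1},$$
summed over the excursion forests whose only root in $Y_n$ is $y$. Here $\det M=0$ and $\Delta_{X\setminus\{n\}}=d_1\cdots d_{n-1}\neq0$. By the remark, the sum does not depend on $y$.\qed

\section{Proof of Theorem \ref{shadow}}
It is convenient to regard a root $i$ as an edge, with rate $z_i$, from $i$ to an extra vertex $\partial$ whose fibre is $\{\partial\}$. A covering forest is then a choice, without cycles, of one outgoing edge at each point other than $\partial$. Its weight $w$ is the product of the rates of these edges. We allow several edges from $i$ to $\partial$, with independent rates whose sum plays the role of $z_i$.

We write $\F(Y)$ for the set of covering forests of a lift and $F(Y)$ for their generating function, so that $F(Y)=\Psi F(X)$. The sets $X$ and $Y$ are given fixed total orders, which are used to make all the choices below. We argue by induction on $|X|$, the case $X=\emptyset$ being trivial.

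\subsection{Removing the loops}
Let $\tau\in\F(Y)$, and let $\phi$ be the set of its edges which lie above loops of $G$. They form a forest inside each fibre; let $\rho$ map each point to its root in $\phi$. These roots, with the maps $y\mapsto\rho(ye)$, form a lift $Y_\phi$ of the graph $G$ without its loops. Contracting $\phi$ is a bijection from the forests $\tau$ with given $\phi$ onto $\F(Y_\phi)$.

Removing the loops does not change $\F(X)$. Hence $\Psi=\sum_\phi\pi(\phi)\Psi_\phi$, where $\Psi_\phi$ is the polynomial of $Y_\phi$. If maps $\sigma$ satisfying (\ref{fibre}) are known for the lifts $Y_\phi$, then $\sigma(\tau)=\sigma(\tau/\phi)$ satisfies (\ref{fibre}) for $Y$. We assume from now on that $G$ has no loops.

\subsection{A preliminary lemma}
Fix $v\in X$ and put $k=k_v$. Let $B$ be the set of edges leaving $v$, including those which go to $\partial$, and let $d=\sum_{b\in B}q_b$. The weight of a word in $B^s$ is the product of the rates of its letters.

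Let $G'$ be obtained by removing $v$, and adding an edge $eb$ for each $e$ entering $v$ and each $b\in B$. In this section the new edge has weight $q_eq_b$. The set $Y'=Y\setminus Y_v$ is a lift of $G'$, with $y(eb)=(ye)b$. We write $X'$ for $X\setminus\{v\}$, viewed as the trivial lift of $G'$.

The {\sl degree} of a monomial will mean its degree in the variables $q_e$ with $e^+=v$. A subscript $j$ on $\F$ or $F$ selects the forests whose weight has degree $j$.

\begin{lemma}\label{twins}
If $j,s,s'\geq0$ and $k+s=j+s'$, there is an explicit bijection, which preserves weights,
$$\F_j(Y)\times B^{s}\longleftrightarrow\F_j(Y')\times B^{s'}.$$
\end{lemma}

\begin{proof}
On both sides, fix the edge of $G$ chosen at each point outside $Y_v$, where for an edge $eb$ of $G'$ we fix only $e$. Exactly $j$ of these edges enter $Y_v$. Let $C\subseteq Y_v$ be the set of their ends, and let $c=|C|$. Let $\mathcal K$ be the set of choices of an edge at each point of $C$ which, together with the fixed edges, contain no cycle.

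No edge enters a point of $Y_v\setminus C$, so the edges leaving these points are arbitrary. The forests of $Y$ with the fixed data thus form the set $\mathcal K\times B^{k-c}$.

The forests of $Y'$ with the fixed data are described by splitting each point of $C$ into copies, one for each incoming edge, and choosing an edge of $B$ at each copy without creating a cycle. We claim that merging two copies $u,u'$ of the same point $y$ releases one arbitrary letter of $B$. To see this, fix also the edges at all the other copies. We may assume that the fixed edges contain no cycle. For $b\in B$, following them from $yb$ leads to $\partial$, to $u$ or to $u'$, which gives a partition $B=B_\partial\cup B_u\cup B_{u'}$. The admissible pairs of edges at $(u,u')$ form the disjoint union
$$\big(B_\partial\times(B_\partial\cup B_u)\big)\ \cup\ \big(B_{u'}\times B_\partial\big).$$
Exchanging the two coordinates in the second set gives a bijection onto $B_\partial\times B$. Since $B_\partial$ is the set of admissible edges at the merged point, the claim is proved.

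After $j-c$ mergers, the forests of $Y'$ with the fixed data are identified with $\mathcal K\times B^{j-c}$. The lemma follows by concatenating words, because $k-c+s=j-c+s'$.
\end{proof}

Let $\Psi'$ be the polynomial of the lift $Y'$, with $q_eq_b$ substituted for the rate of $eb$. Let $\Psi^{(l)}$ and $\Psi'^{(l)}$ be the parts of degree $l$ of $\Psi$ and $\Psi'$. The lemma, applied to $Y$ and to $X$, gives $F_j(Y)=d^{k-j}F_j(Y')$ and $F_j(X)=d^{1-j}F_j(X')$. Thus, if $\theta$ is the substitution $q_e\mapsto q_e/d$ for the edges entering $v$, one has $F(Y)=d^k\theta F(Y')$ and $F(X)=d\,\theta F(X')$. Hence $\Psi=d^{k-1}\theta\Psi'$, that is,
\begin{equation}\label{graded}
\Psi^{(l)}=d^{\,k-1-l}\,\Psi'^{(l)}.
\end{equation}

\subsection{Construction of the map}
By induction we have a map $\sigma'$ for the lift $Y'$. For $\tau\in\F_j(Y)$ with $j<k$, we define $\sigma_v(\tau)$ in three steps.
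\begin{enumerate}[(i)]
\item By Lemma \ref{twins}, transform $\tau$ into $(\tau',b_1\cdots b_{k-j})\in\F_j(Y')\times B^{k-j}$.
\item Put $f'=\sigma'(\tau')$, and let $h$ be the degree of $w(f')$.
\item By Lemma \ref{twins} for the trivial lift, transform $(f',b_1)$ into an element of $\F_h(X)\times B^h$. Its first component is $\sigma_v(\tau)$.
\end{enumerate}

Fix $f\in\F_h(X)$. The pairs $(f',b_1)$ which give $f$ in the last step have total weight $w(f)d^h$. For each of them, the forests $\tau'\in\F_j(Y')$ with $\sigma'(\tau')=f'$ have total weight $w(f')\Psi'^{(j-h)}$. The letters $b_2,\ldots,b_{k-j}$ are arbitrary. By (\ref{graded}), the forests $\tau\in\F_j(Y)$ with $\sigma_v(\tau)=f$ therefore have total weight
$$w(f)\,d^h\,\Psi'^{(j-h)}\,d^{\,k-j-1}=w(f)\,\Psi^{(j-h)}.$$
In other words, with $\sigma_v$ in place of $\sigma$, the two sides of (\ref{fibre}) agree on every monomial which contains fewer than $k_v$ edges entering $v$.

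We now choose $v$ according to the monomial, as is done in \cite{J+}. Any monomial occurring in $F(Y)$ or in $w(f)\Psi$ is a product of $\sum_ik_i$ rates, and at least one of them belongs to an edge ending at $\partial$. For some $v\in X$, fewer than $k_v$ of its edges enter $v$. We put $\sigma(\tau)=\sigma_v(\tau)$, where $v$ is the first such vertex for the monomial $w(\tau)$. All forests with the same weight use the same vertex, so (\ref{fibre}) holds coefficient by coefficient.

The algorithm makes a single recursive call at each of $|X|$ levels. It never needs the whole graph $G'$, but only the edges which occur in the current forest and word. There are at most $|Y|$ of these at each level, and each is stored as a path in the original graph together with the table of its map. The contractions and the mergers of Lemma \ref{twins} only require following edges in a forest. The running time is therefore polynomial, and Theorem \ref{shadow} is proved.\qed

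\subsection{Final remark}
By our two theorems, after removing the factor $w(f)$, each fibre $\sigma^{-1}(f)$ has the same generating function as the sequences $(\omega,f_1,f_2,\ldots)$. We do not have a bijection between these two sets which is computable in polynomial time. The difficulty is that $\sigma$ eliminates the vertices in an order read from the forest of the lift, whereas Theorem \ref{main} uses the order of $\ba(\omega)$. An efficient way of changing the order in an excursion forest would be a first step towards such a bijection.

\end{document}
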